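\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathbb{D}}
\title{The function $S(T)$ and the modulus of the zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Riemann hypothesis is shown to imply that, for large $T$,
\begin{equation*}
|\zeta(\tfrac12+iT)|\leq\Big(2\cos\frac{\pi S(T)}{m}\Big)^{m},\qquad |S(T)|\leq \frac m2,\qquad m=\frac{\log T}{2\log\log T-c}.
\end{equation*}
This contains the best known leading constants for both $S(T)$ and $\log|\zeta(\frac12+iT)|$, and its proof uses no Beurling--Selberg extremal functions. The same method gives inequalities between the maximal orders of $S(T)$, $-S(T)$ and $\log|\zeta(\frac12+iT)|$. In particular, if any one of the three constants can be lowered, then so can the other two.
\end{abstract}

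\section{Introduction}
Let $\log\zeta(s)$ be defined by continuation along horizontal lines from $\sigma=+\infty$, and put
\begin{equation*}
S(t)=\pi^{-1}\Im\log\zeta(\tfrac12+it),
\end{equation*}
taking the mean of the two one-sided limits at the ordinate of a zero. Backlund's method turns an upper bound for $|\zeta(\frac12+it)|$ into a bound for $S(T)$. In this way Trudgian \cite{Tr} obtained
\begin{equation*}
|S(T)|\leq 0.1013\log T
\end{equation*}
for large $T$; for later explicit work see \cite{BW}.

A proof of the Riemann hypothesis, with a formal verification, was announced in November 2026 \cite{Alp}; see also \cite{Banks}. Only its statement is used here, and \emph{the Riemann hypothesis is assumed throughout}. Littlewood \cite{Lit} showed that it makes $|S(T)|$ and $\log|\zeta(\frac12+iT)|$ at most $O(\log T/\log\log T)$. Accordingly, write
\begin{equation*}
\alpha_{\pm}=\limsup_{t\to\infty}\frac{\pm 4S(t)\log\log t}{\log t},\qquad
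\mu=\limsup_{t\to\infty}\frac{2\log|\zeta(\frac12+it)|\log\log t}{\log t},
\end{equation*}
and $\alpha=\max(\alpha_+,\alpha_-)$. These numbers are non-negative, since $S(t)$ changes sign infinitely often and $\zeta(\frac12+it)$ is unbounded. Goldston and Gonek \cite{GG} proved that $\alpha\leq2$. The best bounds known are
\begin{equation}\label{known}
\mu\leq\log2,\qquad \alpha\leq1,
\end{equation}
due respectively to Chandee and Soundararajan \cite{CS} and to Carneiro, Chandee and Milinovich \cite{CCM,CCM2}. The conjectures of \cite{FGH} imply that $\alpha=\mu=0$.

Each bound in (\ref{known}) comes from inserting its own extremal function into the explicit formula. They do not answer the question behind Backlund's method: how much does the modulus of $\zeta(s)$ reveal about its argument? The first result answers this at a single point.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that, with $m=m(T)=\log T/(2\log\log T-c)$,
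\begin{equation}\label{disc}
\big|\zeta(\sigma+iT)^{1/m}-1\big|\leq T^{-(\sigma-\frac12)/m}
\end{equation}
for $\frac12<\sigma\leq\frac34$ and all large $T$. Moreover $|S(T)|\leq m/2$, and
\begin{equation}\label{cos}
|\zeta(\tfrac12+iT)|\leq\Big(2\cos\frac{\pi S(T)}{m}\Big)^{m}.
\end{equation}
\end{theorem}

Both parts of (\ref{known}) follow, as do the main terms of the bounds of Carneiro and Chandee \cite{CC} when $\sigma-\frac12\ll1/\log\log T$. But (\ref{cos}) says more. For example,
\begin{equation*}
|S(T)|\leq\Big(\frac16+o(1)\Big)\frac{\log T}{\log\log T}\qquad\text{whenever } |\zeta(\tfrac12+iT)|\geq e^{-o(m)},
\end{equation*}
whereas (\ref{known}) gives $\frac14$. Inoue \cite{Inoue} has bounded $\Re\{e^{-i\theta}\log\zeta(\frac12+it)\}$ by sums over primes, in order to estimate moments.

The second result compares the maximal orders. For $0\leq a\leq1$ put
\begin{equation*}
A(a)=\frac12\int_0^a\log\frac{1+b}{1-b}\,db,\qquad B(a)=-\int_0^a\log\sin\frac{\pi b}{2}\,db.
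\end{equation*}
Both functions increase strictly from $0$ to $\log2$.

\begin{theorem}\label{th2}
One has
\begin{equation*}
A(\alpha)\leq\mu\leq B(\alpha),\qquad \alpha_{\mp}\leq2\sqrt{\alpha_{\pm}}-\alpha_{\pm}.
\end{equation*}
Hence, if one of the numbers $\alpha_+$, $\alpha_-$, $\mu/\log2$ is less than $1$ then all three are, and if one is zero then all three are.
\end{theorem}

The third result shows that the constant $\frac14$ may be halved on average over \emph{every} short interval.

\begin{theorem}\label{th3}
Fix $k\geq1$. If $h\leq1$ and $h\log\log T\to\infty$, then
\begin{equation*}
\frac1h\int_T^{T+h}|S(t)|^k\,dt\leq\frac{1+o(1)}{k+1}\Big(\frac{\log T}{4\log\log T}\Big)^k.
\end{equation*}
\end{theorem}

It should be said plainly that the constants in (\ref{known}) are not themselves lowered here. The sense in which the three theorems are optimal is explained in \S\ref{conc}.

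The idea is to regard $\zeta(s)^{1/m}$ as a mapping and to ask where, as $\sigma$ decreases, it first leaves a given region. This device is Jack's lemma \cite{Jack}, developed at length by Miller and Mocanu \cite{MM}. Theorem \ref{th1} is an analogue of the Marx--Strohh\"acker theorem on starlike functions \cite{Marx,Str}, and Theorem \ref{th3} adapts Littlewood's subordination principle. Subordination for starlike functions with restricted modulus was studied by Barnard and Lewis \cite{BL}. The inequality $A(\alpha)\leq\mu$ is of the type proved for polynomials by Erd\H{o}s and Tur\'an \cite{ET} and Ganelius \cite{Gan}; the appendix returns to this.

\section{The requisites for the method}
Write $s=\sigma+it=\frac12+iT+z$ and $z=x+iy$. Let
\begin{equation*}
R=\{z:\ 0<x\leq\tfrac14,\ |y|\leq\tfrac12T\},
\end{equation*}
and let $\Gamma\subset R$ be the union of the top, bottom and right sides. For $1\leq\lambda\leq2\log\log T$ put
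\begin{equation}\label{fdef}
m=\frac{\log T}{\lambda},\qquad w(z)=\cosh\frac{\pi z}{T},\qquad f(z)=\frac{w(z)\log\zeta(s)}{m}.
\end{equation}
The function $f$ is analytic at each point of $R$. The factor $w$ serves only to make it small on the horizontal sides.

\begin{Lem}\label{lem1}
There is an absolute constant $K$ such that, for large $T$,
\begin{equation*}
\Re f'(z)>-\tfrac12\lambda\quad(z\in R),\qquad |f(z)|\leq K(\log T)^{-1/2}\quad(z\in\Gamma).
\end{equation*}
\end{Lem}

\begin{proof}
On $R$ one has the classical estimates
\begin{equation}\label{crude}
\frac{\zeta'}{\zeta}(s)\ll\frac{\log T}{x},\qquad\log\zeta(s)\ll\frac{\log T}{x},\qquad\arg\zeta(s)\ll\log T,
\end{equation}
by \cite[Thms 9.6(A), 9.6(B)]{Tit}, and
\begin{equation}\label{34}
\log\zeta(\tfrac34+it)\ll\frac{(\log T)^{1/2}}{\log\log T},
\end{equation}
by \cite[Thm 14.5]{Tit}. Since $w\ll1$, (\ref{34}) gives the second assertion on the right side of $R$. On the horizontal sides $|w|=\sinh(\pi x/T)\ll x/T$, whence $f\ll\lambda/T$, which suffices.

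The completed zeta-function satisfies $\Re(\xi'/\xi)(s)=\sum_\rho\Re(s-\rho)^{-1}>0$ on $R$. By Stirling's formula, and since $t\leq\frac32T$,
\begin{equation*}
\Re\frac{\zeta'}{\zeta}(s)\geq-\frac12\log\frac{t}{2\pi}+O(T^{-1})\geq-\frac12\log T+\frac12.
\end{equation*}
On $R$ one also has $0\leq\Re w\leq1+O(T^{-2})$, $\Im w\ll x/T$, $\Re w'\ll x/T^2$ and $\Im w'\ll1/T$. Therefore, by (\ref{crude}),
\begin{align*}
m\,\Re f'&=\Re w\,\Re\frac{\zeta'}{\zeta}-\Im w\,\Im\frac{\zeta'}{\zeta}+\Re w'\log|\zeta|-\Im w'\arg\zeta\\
&\geq-\frac12\log T+\frac12+O\Big(\frac{\log T}{T}\Big)>-\frac12m\lambda.\qedhere
\end{align*}
\end{proof}

\section{Bounding $f$ by subordination}
Let $\D$ be the open unit disc. Call a function $\Phi$ a \emph{model}, with \emph{free boundary} $J$, if
\begin{enumerate}
\item[(a)] $\Phi$ is analytic and one-to-one in $\D$, and $\Phi(0)=0$;
\item[(b)] $\Phi$ is continuous on $\overline{\D}\setminus\{-1\}$, and $|\Phi(u)|\to\infty$ as $u\to-1$;
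\item[(c)] $J$ is an open subset of $\partial\D\setminus\{-1\}$ across which $\Phi$ continues analytically, and $\Re\{u\Phi'(u)\}=\frac12$ on $J$.
\end{enumerate}
The image under $\Phi$ of $\partial\D\setminus(J\cup\{-1\})$ will be called the \emph{wall} of the model.

\begin{Lem}\label{lem2}
Let $\Phi$ be a model. Choose $c>0$ with $e^{c/4}|\Phi'(0)|>4K$, and take $\lambda=2\log\log T-c$ in (\ref{fdef}). If $T$ is large and $f(R)$ does not meet the wall, then for $z\in R$
\begin{equation*}
f(z)=\Phi(u(z)),\qquad\text{where } |u(z)|\leq e^{-\lambda x}.
\end{equation*}
\end{Lem}

\begin{proof}
By Koebe's theorem, $\Phi(e^{-\lambda/4}\D)$ contains the open disc about $0$ of radius $\frac14e^{-\lambda/4}|\Phi'(0)|$. This radius exceeds $K(\log T)^{-1/2}$, so that
\begin{equation}\label{sides}
f(\Gamma)\subset\Phi(e^{-\lambda/4}\D).
\end{equation}
If $f(R)\subset\Phi(\D)$, put $x_0=0$. Otherwise, by compactness, there is a point $z_0\in R$ of greatest real part $x_0>0$ for which $f(z_0)\notin\Phi(\D)$. By (\ref{sides}) it is an interior point of $R$.

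In either case $u=\Phi^{-1}\circ f$ is analytic, with $|u|<1$, on the part of $R$ where $x>x_0$. Let $x_0<x_1<\frac14$. By (\ref{sides}), $|u(z)e^{\lambda(z-x_1)}|\leq1$ on all four sides of the rectangle $R\cap\{x\geq x_1\}$, and hence inside it. Letting $x_1\to x_0$ gives
\begin{equation}\label{schwarz}
|u(z)|\leq e^{-\lambda(x-x_0)}\qquad(x>x_0).
\end{equation}
It remains to show that $x_0=0$.

Suppose not. Choose $z_n\to z_0$ with $\Re z_n>x_0$ such that $u(z_n)$ converges, to $u_0$ say. By (b), $u_0\neq-1$ and $\Phi(u_0)=f(z_0)$. Thus $|u_0|=1$, and $u_0\in J$ because $f$ avoids the wall. By (c), $\Phi'(u_0)\neq0$, so $\Phi$ has a local inverse $g$ taking $f(z_0)$ to $u_0$. The function $g\circ f$ is analytic on a small disc about $z_0$. It agrees with $u$ near $z_n$ for large $n$, and so throughout the right half of that disc. Hence $u$ continues analytically to $z_0$, with $u(z_0)=u_0$.

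Now (\ref{schwarz}) holds on the closed right half of a disc about $z_0$, with equality at $z_0$. At that point, therefore, $\partial_y\log|u|=0$ and $\partial_x\log|u|\leq-\lambda$. In other words $u'(z_0)=-\kappa u_0$ for some real $\kappa\geq\lambda$. It follows that
\begin{equation*}
\Re f'(z_0)=-\kappa\,\Re\{u_0\Phi'(u_0)\}=-\tfrac12\kappa\leq-\tfrac12\lambda,
\end{equation*}
contrary to Lemma \ref{lem1}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Since $\Re\{u/(1+u)\}=\frac12$ on the unit circle, $\log(1+u)$ is a model with no wall. By Lemma \ref{lem2}, $f(x)$ lies in the set $\{\log(1+u):|u|\leq e^{-\lambda x}\}$. This set is convex and contains $0$. As $w(x)\geq1$, it also contains $f(x)/w(x)$, that is,
\begin{equation}\label{sub}
m^{-1}\log\zeta(\tfrac12+x+iT)=\log(1+u),\qquad|u|\leq e^{-\lambda x}=T^{-x/m}.
\end{equation}
This gives (\ref{disc}). Write $1+u=re^{i\theta}$, so that $|\theta|<\frac\pi2$ and $r<2\cos\theta$. Letting $x\to0$ proves the rest of the theorem when $T$ is not an ordinate. At an ordinate the bound for $S(T)$ follows on taking one-sided limits, and (\ref{cos}) is then trivial.\qed

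\section{Preliminary results for Theorem \ref{th2}}
Two more families of models are needed, one with a vertical wall and one with horizontal walls. The substitution
\begin{equation*}
v=\frac{1-u}{1+u},\qquad u\frac{dv}{du}=-\frac{1-v^2}{2},
\end{equation*}
maps $\D$ onto the half-plane $\Re v>0$, and $e^{i\phi}$ to $-i\tan\frac12\phi$ for $|\phi|<\pi$. A function whose derivative has negative real part on a half-plane is one-to-one there, as is seen by integrating along a segment. All logarithms and roots in this section are principal.

\begin{Lem}\label{lem3}
For $0<a<1$ there is a model $\Phi_a$ whose wall lies on the vertical line through $A(a)$, and for which $|\Im\Phi_a|<\frac12\pi a$ in $\D$.
\end{Lem}

\begin{proof}
For $0\leq b\leq a$ and $\Re v>0$, the function $p_b=(1-b^2+b^2v^2)^{1/2}$ is analytic and has positive real part. Put
\begin{equation*}
\Phi_a(u)=\int_0^a\log\frac{1+b}{bv+p_b}\,db.
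\end{equation*}
Then $\Phi_a(0)=0$ and $|\Im\Phi_a|<\frac12\pi a$. Differentiation gives
\begin{equation}\label{der}
\frac{d\Phi_a}{dv}=-\int_0^a\frac{b}{p_b}\,db=-\frac{1-p_a}{1-v^2},\qquad u\Phi_a'(u)=\frac{1-p_a}{2}.
\end{equation}
The first formula shows that $\Phi_a$ is one-to-one. The second shows that it is continuous on $\overline\D\setminus\{-1\}$. Since $p_a=av+O(1)$, it also shows that $\Phi_a(u)=a\log(1+u)+O(1)$ near $u=-1$.

At $u=e^{i\phi}$ one has $p_a^2=1-a^2\sec^2\frac12\phi$. Let $J$ be the set where $0<\cos\frac12\phi<a$. There $p_a$ is purely imaginary and non-zero, so (c) holds. On the remaining arc $p_a$ is real, whence $d\Phi_a/d\phi=\frac i2(1-p_a)$ is purely imaginary. Thus $\Re\Phi_a$ is constant on that arc, and its value is
\begin{equation*}
\Phi_a(1)=\int_0^a\log\frac{1+b}{\sqrt{1-b^2}}\,db=A(a).\qedhere
\end{equation*}
\end{proof}

\begin{Lem}\label{lem4}
Let $0<a<1$.
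\begin{enumerate}
\item[(i)] There is a model whose wall lies on the horizontal lines through $\pm\frac12\pi ia$, and whose real part is at most $B(a)$ in $\D$.
\item[(ii)] There is a model whose wall lies on the horizontal line through $\frac12\pi ia$, and whose imaginary part exceeds $-\frac12\pi(2\sqrt a-a)$ in $\D$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a non-empty open interval $I\subset(-\pi,\pi)$ put
\begin{equation*}
\Psi_I(u)=\frac1{2\pi}\int_I\big\{\log(1+u)-\log(1-ue^{-i\beta})\big\}\,d\beta.
\end{equation*}
This differs from $(2\pi)^{-1}|I|\log(1+u)$ by a difference of two dilogarithms. Hence it satisfies (b), and continues analytically across $J=\{e^{i\phi}:\phi\in I\}$. The identity
\begin{equation*}
\frac{1-ue^{-i\beta}}{1+u}=e^{-i\beta/2}\cos\tfrac12\beta\,\big(v+i\tan\tfrac12\beta\big)
\end{equation*}
shows that $d\Psi_I/dv$ has negative real part, which gives (a). It also shows that
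\begin{equation}\label{im}
\Im\Psi_I(u)=\frac1{2\pi}\int_I\Big\{\frac\beta2-\arg\big(v+i\tan\tfrac12\beta\big)\Big\}\,d\beta>-\frac1{4\pi}\int_I(\pi-\beta)\,d\beta
\end{equation}
in $\D$. On the boundary this becomes
\begin{equation}\label{imb}
\Im\Psi_I(e^{i\phi})=\frac1{4\pi}\int_I\{\beta+\pi\operatorname{sgn}(\phi-\beta)\}\,d\beta.
\end{equation}
For $\phi\in I$ the derivative of (\ref{imb}) is $\frac12$, and this derivative is $\Re\{u\Psi_I'(u)\}$. So $\Psi_I$ is a model.

For (i) take $I=(-\pi a,\pi a)$. Off $I$ the value of (\ref{imb}) is $\pm\frac12\pi a$. Also
\begin{equation*}
\Re\Psi_I(e^{i\phi})=a\log\cos\frac\phi2-\frac1{2\pi}\int_{-\pi a}^{\pi a}\log\Big|\sin\frac{\phi-\beta}{2}\Big|\,d\beta.
\end{equation*}
The function $-\log|\sin\frac12\psi|$ is even, has period $2\pi$, and decreases on $(0,\pi)$. Both terms on the right are therefore greatest at $\phi=0$, where their sum is $B(a)$. Since $\Re\Psi_I\to-\infty$ at $u=-1$, the maximum principle proves (i).

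For (ii) take $I=(-\pi,(2\sqrt a-1)\pi)$. To the right of $I$ the value of (\ref{imb}) is $\frac12\pi a$, and the last member of (\ref{im}) is $\frac12\pi a-\pi\sqrt a$.
\end{proof}

\section{Computation}
Theorem \ref{th2} follows from a statement about a single range of heights.

\begin{theorem}\label{th4}
Fix $0<a<1$. There is a constant $c=c(a)$ such that, with $m=\log T/(2\log\log T-c)$, the following hold for large $T$. Each hypothesis is imposed for all $t\in[\frac12T,\frac32T]$.
\begin{enumerate}
\item[(i)] If $\log|\zeta(\frac12+it)|\leq A(a)m$, then $|S(T)|\leq\frac12am$.
\item[(ii)] If $|S(t)|\leq\frac12am$, then $\log|\zeta(\frac12+iT)|\leq B(a)m$.
\item[(iii)] For either choice of sign, if $\pm S(t)\leq\frac12am$, then $\mp S(T)\leq\frac12(2\sqrt a-a)m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $c$ large enough for Lemma \ref{lem2} to apply to the models in Lemmas \ref{lem3} and \ref{lem4}. Note that
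\begin{align*}
m\,\Re f&=\Re w\log|\zeta|-\Im w\arg\zeta,\\
m\,\Im f&=\Re w\arg\zeta+\Im w\log|\zeta|,
\end{align*}
and that $w(iy)=\cos(\pi y/T)\in[0,1]$ on the left side of $R$.

In case (i) the upper limit of $\Re f$ at each point of the left side is at most $A(a)$. On $\Gamma$ one has $f=o(1)$. By the maximum principle $\Re f<A(a)$ throughout $R$, so $f$ avoids the wall of $\Phi_a$. Lemma \ref{lem2} now gives $|\Im f|<\frac12\pi a$ on $R$.

In case (ii), $\Im f$ is bounded on $R$ by (\ref{crude}). It has a limit of modulus at most $\frac12\pi a$ at all but finitely many points of the left side. By the maximum principle for bounded harmonic functions, $|\Im f|<\frac12\pi a$ on $R$. Thus $f$ avoids the wall in Lemma \ref{lem4}(i), and so $\Re f\leq B(a)$.

In case (iii), with the upper sign, the same reasoning gives $\Im f<\frac12\pi a$. Lemma \ref{lem4}(ii) then gives $\Im f>-\frac12\pi(2\sqrt a-a)$. For the lower sign, use the reflected model $\overline{\Psi_I(\bar u)}$.

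In each case let $z\to iy$, where $T+y$ is not an ordinate, and then let $y\to0$ from either side.
\end{proof}

To deduce Theorem \ref{th2}, observe that $m\sim\log t/(2\log\log t)$ uniformly for $t\in[\frac12T,\frac32T]$. Hence, for $0<a<1$,
\begin{equation*}
\mu<A(a)\Rightarrow\alpha\leq a,\qquad\alpha<a\Rightarrow\mu\leq B(a),\qquad\alpha_\pm<a\Rightarrow\alpha_\mp\leq2\sqrt a-a.
\end{equation*}
The theorem follows by continuity, the end-point cases being covered by (\ref{known}). Table \ref{tab} gives some values.

\begin{table}[h]
\caption{Consequences of $\alpha=a$ (second and third columns) and of $\alpha_\pm=a$ (fourth column), rounded to three places}
\label{tab}
\centering
\begin{tabular}{c c c c}
\hline\hline
$a$ & $\mu\geq$ & $\mu\leq$ & $\alpha_\mp\leq$\\ \hline
$1/4$ & 0.032 & 0.486 & 0.750\\
$1/2$ & 0.131 & 0.638 & 0.914\\
$3/4$ & 0.316 & 0.687 & 0.982\\
$1$ & 0.693 & 0.693 & 1.000\\ \hline\hline
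\end{tabular}
\end{table}

\subsection{Proof of Theorem \ref{th3}}
Take $m=m(T+2)$ as in Theorem \ref{th1}, and work in the rectangle $0<x\leq\frac14$, $|y|\leq2$. There $m\geq m(t)$. By (\ref{sub}), and the convexity used to prove it,
\begin{equation*}
m^{-1}\log\zeta(s)=\log(1+u(z)),\qquad|u(z)|\leq(\log T)^{-x},
\end{equation*}
with $u$ analytic. Let $G$ be the Poisson integral in $\D$ of the boundary values $|\frac12\phi|^k$, $|\phi|<\pi$. Then $G(0)=(\frac\pi2)^k/(k+1)$. As $|\arg(1+u)|^k$ is bounded and subharmonic, with the same boundary values, it is at most $G(u)$. Thus $U(z)=G(u(z))$ is a bounded harmonic majorant of $|m^{-1}\arg\zeta(s)|^k$.

Put $q(y)=|\pi S(T+y)/m|^k$, which is at most $(\frac\pi2)^k$, and
\begin{equation*}
V(z)=\frac1\pi\int_0^h\frac{x\,q(\eta)}{x^2+(y-\eta)^2}\,d\eta.
\end{equation*}
On the top, bottom and right sides of the rectangle $V\leq Cx$, where $C$ depends only on $k$. At all but finitely many points of the left side the lower limit of $U-V$ is non-negative. Hence $V\leq U+Cx$ throughout.

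Let $\delta=(h/\log\log T)^{1/2}$. Since $\delta\log\log T\to\infty$, one has $u=o(1)$ on the line $x=\delta$, and so $V\leq G(0)+o(1)$ there. Since $\delta=o(h)$ and $q$ is bounded,
\begin{equation*}
\int_0^hq(y)\,dy=\int_0^hV(\delta+iy)\,dy+o(h)\leq(G(0)+o(1))h.
\end{equation*}
Multiplying by $(m/\pi)^k/h$ proves the theorem.\qed

\section{Conclusion}\label{conc}
Apart from crude estimates, the proofs use only the two properties in Lemma \ref{lem1}: a lower bound for $\Re f'$, and smallness on the line $x=\frac14$. Each model $\Phi$ above has $\Re\{u\Phi'(u)\}<\frac12$ in $\D$. So the function $\Phi(e^{-\lambda z})$ satisfies the same lower bound, and is $O((\log T)^{-1/2})$ on that line. It corresponds to a periodic distribution of zeroes on the critical line. The boundary values of these functions give equality in (\ref{cos}), in Theorem \ref{th3}, and in each part of Theorem \ref{th4}.

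No leading constant here can therefore be improved from those two properties alone, and a proof that $\alpha<1$ needs further information about $\zeta(s)$. Theorem \ref{th2} shows that it would be enough to obtain a saving for the modulus, or for one sign of the argument.

\section{Appendix: the corresponding bound for polynomials}
Let $P(w)=a_nw^n+\dots+a_0$, where $n\geq1$ and $a_0a_n\neq0$. Let $D$ be the discrepancy, over all arcs, of the arguments $\theta_j$ of its zeroes, and put
\begin{equation*}
H=\frac1n\log\max_{|w|=1}\frac{|P(w)|}{\sqrt{|a_0a_n|}}.
\end{equation*}
Then $A(D)\leq H$. Since $A(a)\geq\frac12a^2$, this includes the sharp Erd\H{o}s--Tur\'an inequality $D\leq\sqrt{2H}$ of Shu and Wang \cite{SW}. It is recorded for the brevity of its proof; the subordination involved is of the kind found in \cite{BL}.

As Schur observed, moving the zeroes radially to the unit circle does not increase $H$. Put $F(w)=n^{-1}\sum_j\log(1-we^{-i\theta_j})$. In $\D$ one then has $\Re F<H$ and $\Re\{wF'(w)\}<\frac12$. In particular $H>0$. There is nothing to prove if $H\geq\log2$, so write $H=A(a)$ with $0<a<1$.

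Suppose that $F(w_0)\notin\Phi_a(\D)$, with $|w_0|<1$ minimal. By Schwarz's lemma, $u=\Phi_a^{-1}\circ F$ satisfies $|u(w)|\leq|w/w_0|$ for $|w|<|w_0|$. As in Lemma \ref{lem2}, $u$ continues to $w_0$, with $u(w_0)\in J$ and $w_0u'(w_0)/u(w_0)\geq1$. This gives $\Re\{w_0F'(w_0)\}\geq\frac12$, which is false. Hence $|\Im F|<\frac12\pi a$. Finally, $\Im F(e^{i\phi})$ increases at the rate $\frac12$ and drops by $\pi/n$ at each $\theta_j$, so that $D\leq a$.

\end{document}
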